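# Logarithmic Threshold and Exact Exponents for Delocalization in Hyperuniform Disordered Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random potentials with structure factor $|k|^\alpha$ were recently reported to delocalize a one-dimensional chain beyond a finite value of $\alpha$. We analyze this model rigorously, at arbitrary disorder strength $W$. The localization length is bounded above and below by exponentials in $\alpha$. No metallic phase therefore exists at fixed $\alpha$, and a chain of $L$ sites starts to conduct when $\alpha$ is of order $\ln L$. Beyond this threshold we prove that $|E|=W$ is a sharp mobility edge. Above the edge, the transmittance $T$ tends to one. Below it, the eigenstates have fractal dimension $E^2/W^2$, and $-\ln T$ grows as $L^{1-E^2/W^2}$.

*Introduction* — Uncorrelated disorder localizes every state of a one-dimensional chain [1]. Correlations can weaken this effect, because the inverse localization length in the Born approximation is proportional to the structure factor at the backscattering momentum [2]. Hyperuniform disorder, whose structure factor vanishes at long wavelengths [3], is thus a natural candidate for delocalization.

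Jeon, Ikeda and Sakai (JIS) [4] filtered a random potential so that its structure factor is $|k|^\alpha$, and rescaled it to have maximum $W$. From simulations of up to $2\times10^4$ sites, they concluded that the states with $W<|E|<2$ become extended at a finite $\alpha$ and remain so in the thermodynamic limit. For $|E|<W$ they observed sub-ballistic transport and intermediate fractal dimensions, without a formula for either. In related stealthy media, perturbation theory gives a long but finite localization length [5,6], which transfer-matrix simulations may fail to resolve [7]. These results are all numerical or perturbative.

In this Letter, we treat the JIS ensemble without approximation. We show that its transition does not survive at fixed $\alpha$, and we identify the limit in which it does. In that limit we prove the mobility edge and obtain both exponents in closed form. Complete proofs are given in the Supplemental Material.

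*Hyperuniformized potential* — Consider a ring with an even number $L$ of sites and
$$(H\psi)_n=-\psi_{n+1}-\psi_{n-1}+U_n\psi_n .$$
JIS obtain $U$ by applying the filter $|k/\pi|^{\alpha/2}$ to independent uniform variables and normalizing to $\max|U_n|=W$. Shifting momenta by $\pi$, we can write this exactly as
$$U_n=(-1)^nw_n,\qquad w_n=W\frac{Y_n}{Y_*},\qquad Y=p*\eta,\qquad Y_*=\max_n|Y_n|. \tag{1}$$
Here the $\eta_n$ are independent and uniform on $[-1,1]$, and $p$ has Fourier transform $\hat p(q)=(1-|q|/\pi)^{\alpha/2}$ for $|q|\le\pi$. The envelope $w$ varies on the length scale $\alpha$. We assume $\alpha\ge2$, which covers the whole regime in which delocalization was reported.

Transport is governed by
$$M_L=A(U_{L-1})\cdots A(U_0),\qquad A(u)=\begin{pmatrix}u-E&-1\\1&0\end{pmatrix}.$$
Following JIS, we define the localization length $\xi=L/\ln\|M_L\|$ and the exponent $\beta$ through $L/\xi\sim L^\beta$. Between clean leads, the transmittance satisfies $-\ln T=2\ln\|M_L\|+O(1)$.

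The inverse participation ratio (IPR) of a normalized eigenstate is $\sum_n\psi_n^4$. Let $\mathcal D_\delta(E)$ be its mean over the states within $\delta$ of $E$. The fractal dimension is defined by $\mathcal D_\delta\sim L^{-D_f}$, with $\delta\to0$ taken last. Below, "w.h.p." means with probability tending to one as $L\to\infty$.

*Delocalization threshold and mobility edge* — We begin with the thermodynamic limit.

**Theorem 1.** Let $W>0$ and $0<|E|<2$. There are constants $c,C>0$, depending only on $E$ and $W$, such that for all $\alpha\ge2$ and all $L$,
$$C^{-1}e^{c\alpha}\le\xi\le e^{C\alpha} \tag{2}$$
with probability at least $1-e^{C\alpha}/L$.

At fixed $\alpha$, therefore, $\beta=1$ and $T$ decays exponentially with $L$. The chain remains insulating as long as $\alpha$ is below a small multiple of $\ln L$. A large multiple is enough to make it conduct.

**Theorem 2.** Let $I$ be a compact subset of $\{W<|E|<2\}$. There is a constant $C$ such that, if $C\ln L\le\alpha\le\sqrt L$, then $T(E)\to1$ in probability, uniformly on $I$. Moreover, w.h.p. every normalized eigenstate with energy in $I$ satisfies $\max_n\psi_n^2\le C/L$.

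Together, the two theorems place the transition at $\alpha_c\asymp\ln L$.

Theorem 2 holds because the envelope is analytic in a strip of width proportional to $\alpha$. Exponential averaging [8] then makes the reflection exponentially small in $\alpha$.

The upper bound in (2) is harder, because the filter leaves no site value that can be varied independently. We construct changes of $\eta$ that alter $U$ inside one block only, and show that many blocks can be randomized independently. A quantitative version of Furstenberg's spectral-gap argument [9] then applies.

*Fractal states and sub-ballistic transport* — Below the edge, the metal is replaced by a phase with continuously varying exponents.

**Theorem 3.** Let $0<|E|<\min(W,2)$, and let $L\to\infty$ with $\alpha/\ln L\to\infty$ and $\ln\alpha/\ln L\to0$. Then
$$\frac{\ln(L/\xi)}{\ln L}\to1-\frac{E^2}{W^2}\quad\text{in probability.}$$
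For each $\varepsilon>0$ and each sufficiently small $\delta>0$, w.h.p.
$$L^{-E^2/W^2-\varepsilon}\le\mathcal D_\delta(E)\le L^{-E^2/W^2+\varepsilon}.$$
The lower bound holds for the IPR of every individual state in the window.

By Markov's inequality, all but a vanishing fraction of these states share the exponent of the mean. In this limit, Theorems 2 and 3 give, for $0<|E|<2$ and $|E|\neq W$,
$$\boxed{\;D_f(E)=\min\Big(1,\frac{E^2}{W^2}\Big),\qquad \beta(E)=1-D_f(E).\;} \tag{3}$$
Both exponents are continuous at the mobility edge and have a kink there. For $W\ge2$ one has $D_f<1$ throughout this energy range, which explains the critical disorder $W_c=2$ of Ref. [4].

Equation (3) has a simple interpretation. A staggered potential of amplitude $w$ opens the gap $|E|<|w|$, so regions where $|w_n|>|E|$ act as barriers. The envelope is nearly Gaussian, and the normalization sets its variance to about $W^2/(2\ln L)$. Barriers therefore occupy a fraction $L^{-E^2/W^2}$ of the chain. Their spacing gives the size of an eigenstate, and their number gives $-\ln T$. To make this a proof, we exclude resonant tunneling by a Wegner-type estimate [10] adapted to the filter and the normalization.

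*Discussion* — Our results are compatible with the data of Ref. [4], although not with their extrapolation to fixed $\alpha$ and infinite $L$. Over $2000\le L\le20000$, $\ln L$ changes only from $7.6$ to $9.9$, so a logarithmic threshold can look like a constant.

JIS averaged the IPR with a Lorentzian of fixed width. Theorem 3 shows that its tails are eventually dominated by states near $E=0$. This is why we use a sharp window.

Several ingredients have precedents. JIS already attributed the edge at $|E|=W$ to barriers in the envelope. Edges set by the extrema of a slowly varying potential are known in deterministic models [11], and exponentially weak over-barrier reflection is known for smooth disorder [12]. The size-dependent normalization of the de Moura–Lyra model has likewise been shown to affect its apparent transition [13]. Kotani theory [14] makes insulation at fixed $\alpha$ the expected outcome, but it gives no rate and does not address ensembles that change with $L$.

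*Conclusion* — The hyperuniformized chain delocalizes in a joint limit of size and hyperuniformity. The threshold is of order $\ln L$, and the exponents beyond it are given by Eq. (3).

We have not determined the constant in $\alpha_c\asymp\ln L$, and we have not treated $E=0$ or $|E|\ge2$. At fixed $\alpha$, our statement concerns the transfer matrix and the conductance, not the decay of individual eigenvectors.

---

# Supplemental Material

Constants $c,C>0$ may change from line to line. They depend on $E$, $W$ and explicitly fixed parameters, but never on $\alpha$ or $L$. We write $|x|_L$ for the distance from $x$ to $L\mathbb Z$, and $a=\alpha/2$. We may assume $\alpha\le\sqrt L$ throughout. In Theorem 1 we may assume $L\ge e^{C\alpha}$, since the statement is otherwise empty.

## I. Envelope of the hyperuniformized potential

We have $p(z)=\sum_jP(z+jL)$, where
$$P(z)=\frac1\pi\int_0^\pi\hat p(q)\cos(qz)\,dq=\frac1{\pi z^2}\int(1-\cos qz)\,\hat p''(dq).$$
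Here $\hat p$ is extended by zero beyond $\pi$. It is convex on $(0,\infty)$, so $\hat p''$ is a positive measure there. Hence $p\ge0$ on the real axis. Since $\sum_np(n)=1$, we get $|Y_n|\le1$.

Let $|\mathrm{Im}\,z|\le y=a/2\pi$. From $\hat p(q)\le e^{-aq/\pi}$ we obtain $|P(z)|\le2/a$ and
$$\int e^{qy}\,\hat p''(dq)=\frac a\pi+y+y^2\int e^{qy}\hat p\,dq\le\frac{2a}\pi .$$
Consequently,
$$|p(z)|\le\frac{C\alpha}{\alpha^2+|\mathrm{Re}\,z|_L^2},\qquad|\mathrm{Im}\,z|\le\frac{\alpha}{4\pi}. \tag{S1}$$
Thus $Y(z)=\sum_jp(z-j)\eta_j$ is analytic and bounded by $C$ in this strip.

Parseval's identity gives $\sigma^2:=\mathrm{Var}\,Y_n\asymp1/\alpha$. Put $y_L=\sigma\sqrt{2\ln L}$.

Split $Y=Y'+Y''$, where $Y'_n$ contains the terms with $|n-j|_L\le K\alpha$ and $K$ is a large constant. By (S1), $|Y''_n|\le C/K$ and $\mathrm{Var}\,Y_n''\le C\sigma^2/K^3$, with $C$ independent of $K$. The variables $Y'_n$ are independent at separations above $2K\alpha$.

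We use two tail bounds. Since $\sinh t/t\le e^{t^2/6}$, every real linear combination $S$ of the $\eta_j$ obeys
$$\mathbb P(|S|>t)\le2e^{-t^2/(2\,\mathrm{Var}\,S)}. \tag{S2}$$

The second is Kolmogorov's converse inequality [15]. For every $\gamma>0$ there are $K_\gamma,\varepsilon_\gamma>0$ with the following property. If $S$ has variance $v$ and is a sum of independent centered variables bounded by $b$, then
$$\mathbb P(S>t)\ge e^{-(1+\gamma)t^2/2v}\qquad\text{for }K_\gamma\sqrt v\le t\le\varepsilon_\gamma v/b.$$
For $S=Y_n'$ we have $v/b\ge c$. So for fixed $u\in(0,1)$, and for $L$ and $\alpha/\ln L$ large enough,
$$\mathbb P(Y_n'>uy_L)\ge L^{-u^2(1+\gamma)/(1-CK^{-3})}. \tag{S3}$$

**Lemma 1.**

(a) Fix $\delta>0$. With probability at least $1-e^{C\alpha}/L$, we have $Y_*\ge1/4$, and at most $CLe^{-c\alpha}$ sites have $|Y_n|>\delta$.

(b) If $C\ln L\le\alpha\le\sqrt L$, then w.h.p. $Y_*\ge y_L/4$, and $|Y(z)|\le Cy_L$ for $|\mathrm{Im}\,z|\le\alpha/8\pi$.

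(c) In the limit of Theorem 3, fix $u\in(0,1)$ and $0<\varepsilon<1-u^2$. Then w.h.p. at most $L^{1-u^2+\varepsilon}$ sites have $|w_n|>uW$. Also, every arc of length $L^{u^2+\varepsilon}$ contains a site with $|w_n|\ge uW$.

*Proof.* (a) If $\eta_j\ge1/2$ for all $|j-n|_L\le K\alpha$, then $Y_n\ge1/4$ for large $K$. There are $cL/\alpha$ independent events of this kind, each of probability at least $e^{-C\alpha}$. This proves the first claim.

For large $K$, $|Y_n|>\delta$ implies $|Y_n'|>\delta/2$. The number of sites with the latter property has mean at most $2Le^{-c\alpha}$ by (S2), and variance at most $C\alpha L$. Chebyshev's inequality proves the second claim.

(b) By (S2), w.h.p. $\max|Y''_n|\le CK^{-3/2}y_L$. There are at least $c\sqrt L$ independent $Y_n'$, and by (S3) each exceeds $y_L/2$ with probability at least $L^{-1/3}$. This gives the bound on $Y_*$.

By (S1), the real and imaginary parts of $Y(z)$ have variance at most $C\sigma^2$. Apply (S2) on a net of mesh $1/L$, and interpolate using Cauchy's bound $|dY/dz|\le C$.

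(c) Now $\gamma$ and $1/K$ can be taken arbitrarily small. An arc of length $L^{u^2+\varepsilon}$ carries $L^{u^2+\varepsilon-o(1)}$ independent $Y_n'$. By (S3) and a union bound, w.h.p. every such arc contains a site with $Y_n\ge u'y_L$, for some fixed $u'>u$.

Taking $u$ near one, and using (S2) for the opposite bound, gives $Y_*/y_L\to1$ in probability. The second claim follows. The first follows from (S2) and Markov's inequality. ∎

On the events in (a) and (b),
$$|w(z)|\le C\ \text{ for }|\mathrm{Im}\,z|\le\alpha/8\pi,\qquad|w_{n+1}-w_n|\le C/\alpha. \tag{S4}$$

## II. Exponentially small reflection

Transfer matrices act by Möbius maps on the upper half-plane and preserve its hyperbolic distance $d$. We have $2\ln\|M\|=d(Mi,i)$. For $0<|E|<2$, let $\mu_*$ be the fixed point of $A(0)$. The standard formula for the transmittance is $T=\cosh^{-2}[d(M_L\mu_*,\mu_*)/2]$.

The two-step matrix starting at an even site $z$ is $\mathcal A(z)=A(-w(z+1))A(w(z))$.

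**Lemma 2.** Assume (S4) and $\delta\le|E|\le2-\delta$. Let $J$ be an interval on which $|w_n|\le|E|-\delta$. There are points $\mu(n)$, $n\in J$, in a fixed compact subset of the half-plane such that
$$d\big(\mathcal A(n)\mu(n),\mu(n+2)\big)\le Ce^{-c\alpha},\qquad\mu(n)=\mu_*+O(|w_n|+1/\alpha).$$

*Proof.* For bounded $\alpha$, take $\mu=\mu_*$. Assume now that $\alpha$ is large.

The matrices $A(-v)A(v)$ with $|v|\le|E|-\delta$ have trace $E^2-v^2-2$, so they form a compact set of elliptic matrices. Their fixed points are simple. By the implicit function theorem, the equation $\mathcal A\Phi=\Phi+t$ has an analytic solution $\Phi(\mathcal A,t)$ for $\mathcal A$ near this set and $|t|$ small. The solution stays in a compact subset of the half-plane and is Lipschitz in $t$, with some constant $C_1$.

By (S4), $\mathcal A(z)$ lies in this neighborhood whenever $z$ is within $2r$ of $J$, where $r=c\alpha$. Let $\Omega_j$ be the complex $(r-jb)$-neighborhood of $J$, with $b=4C_1+2$. Starting from $t_{-1}=0$, define
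$$\mu_j(z)=\Phi(\mathcal A(z),t_{j-1}(z)),\qquad t_j(z)=\mu_j(z+2)-\mu_j(z).$$
Cauchy's estimate gives $|t_0|\le C/\alpha$ on $\Omega_0$ and
$$\sup_{\Omega_{j+1}}|t_{j+1}-t_j|\le\frac{2}{b-2}\sup_{\Omega_j}|\mu_{j+1}-\mu_j|\le\frac12\sup_{\Omega_j}|t_j-t_{j-1}|.$$
Hence every $t_j$ is $O(1/\alpha)$, and the iteration continues up to $j=\lfloor r/b\rfloor-1$. Since $\mathcal A(z)\mu_j(z)-\mu_j(z+2)=t_{j-1}-t_j$, the last iterate has both required properties. ∎

By the triangle inequality, every transfer matrix across a subinterval of $J$ obeys $\ln\|M\|\le C(1+|J|e^{-c\alpha})$. This has two consequences. First, with $B=\{n:|w_n|>|E|-\delta\}$,
$$\ln\|M_L\|\le C(1+|B|+Le^{-c\alpha}). \tag{S5}$$
Second, if $Le^{-c\alpha}\le1$, the vectors $(\psi_n,\psi_{n-1})$ of a real solution have comparable norms throughout $J$. Thus
$$\max_J\psi_n^2\le\frac C{|J|}\sum_J\psi_n^2. \tag{S6}$$

*Lower bound in Theorem 1.* Take $\delta\le|E|/2$. When $Y_*\ge1/4$, every site of $B$ has $|Y_n|>|E|/8W$. Lemma 1(a) and (S5) give $\ln\|M_L\|\le CLe^{-c\alpha}$.

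*Proof of Theorem 2.* Since $|w_n|\le W$, Lemma 2 applies to the whole periodically extended chain, uniformly for $E\in I$. For $\alpha\ge C\ln L$ we have $Le^{-c\alpha}\to0$, so (S6) gives the eigenstate bound. Moreover,
$$d(M_L\mu_*,\mu_*)\le C(|w_0|+1/\alpha+Le^{-c\alpha}).$$
Finally, w.h.p. $|w_0|\le4W|Y_0|/y_L$, which tends to zero in probability. ∎

## III. Upper bound on the localization length

### A. Perturbations confined to a block

Let $m=\lceil a\rceil+4$, and define $\phi$ by
$$\sum_n\phi_nx^n=2^{-m-2}(1+x)^m(1-x)^2 .$$
Then $|\phi_n|\le1$, and $\phi$ is supported on $0\le n\le m+2$. Let $f$ have Fourier transform $\hat\phi/\hat p$. Up to a linear phase, this transform is
$$\Big[\frac{\cos(q/2)}{1-|q|/\pi}\Big]^a\cos^{m-a}(q/2)\,\sin^2(q/2).$$
The bracket is smooth and positive on each of $[-\pi,0]$ and $[0,\pi]$. The other two factors make $\hat f$ twice continuously differentiable on the circle. Its piecewise derivatives up to order four are bounded by $e^{C\alpha}$. After integration by parts and periodization,
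$$p*f=\phi,\qquad|f_n|\le e^{C\alpha}(1+|n|_L)^{-4}. \tag{S7}$$

### B. Spectral gap of one block

For a complex solution $\psi$, put $\chi_n=\psi_n^2+2\psi_{n+1}^2+\psi_{n+2}^2$. Let $\Delta$ be the forward difference. If $U=0$, $E=-2\cos k$ and $\psi_n=c_+e^{ikn}+c_-e^{-ikn}$, then
$$\Delta\chi_n=c_+^2\zeta e^{2ikn}+c_-^2\bar\zeta e^{-2ikn},\qquad\zeta=(1+e^{2ik})^2(e^{2ik}-1).$$
As $0<|E|<2$, we have $2k\notin\pi\mathbb Z$ and $\zeta\ne0$. For $\psi\neq0$, the real or the imaginary part of $\Delta\chi$ is therefore a nonzero sinusoid. Compactness and continuity yield constants $\ell_0,\delta_0,c>0$ with the following property.

(O) Suppose that $|U|\le\delta_0$ on a window of $\ell_0$ sites, and let $\Psi$ be the initial data of $\psi$ there. Then one of $\mathrm{Re}\,\Delta\chi$ and $\mathrm{Im}\,\Delta\chi$ takes, inside the window, both a value above $c|\Psi|^2$ and a value below $-c|\Psi|^2$.

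Put $R=2m\ell_0$. A *block* consists of $R+m+2$ consecutive sites, numbered from 1. Set $\phi^{(0)}=0$ and $\phi^{(s)}_n=\phi_{n-s}$ for $1\le s\le R$. Let $\Pi(M)F(v)=F(M^{-1}v)$, which is a unitary representation of $SL_2(\mathbb R)$ on $L^2(\mathbb R^2)$.

**Lemma 3.** Let $|U^\circ|\le\delta_0$ on a block, and let $G_s$ be the transfer matrix of the block with potential $U^\circ_n+\lambda(-1)^n\phi_n^{(s)}$. There are $C_0$ and $C$ such that, for $|\lambda|\le e^{-C_0\alpha}$,
$$\Big\|\frac1{R+1}\sum_{s=0}^R\Pi(G_s)\Big\|\le1-\lambda^2e^{-C\alpha}.$$

*Proof. Step 1: every solution feels some perturbation.* Let $\psi$ solve the equation with potential $U^\circ$ and initial data $v\in\mathbb C^2$. For $1\le s\le R$ define
$$Q_s(v)=\sum_n(-1)^n\phi^{(s)}_n\psi_n^2=\pm2^{-m-2}\Delta^m\chi_s .$$
We claim that
$$\max_s|Q_s(v)|\ge e^{-C\alpha}|v|^2. \tag{S8}$$

Let $\chi^\circ$ be the polynomial of degree less than $m$ that agrees with $\chi$ at $1,\dots,m$. For $n\le R$, Newton's formula gives
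$$|\chi_n-\chi_n^\circ|\le\binom{n-1}m\max_s|\Delta^m\chi_s|\le e^{C\alpha}\max_s|Q_s(v)|.$$
Throughout the block, $|\Psi|^2\ge e^{-C\alpha}|v|^2$. If (S8) failed with a sufficiently large $C$, then by (O) one of $\mathrm{Re}\,\Delta\chi^\circ$ and $\mathrm{Im}\,\Delta\chi^\circ$ would change sign in at least $m$ of the $2m$ windows. This is impossible for a polynomial of degree at most $m-2$.

*Step 2: no distribution of directions is almost invariant.* Differentiating the matrix product shows that $G_0^{-1}G_s$ turns $v=(\cos\theta,\sin\theta)$ through the angle $-\lambda Q_s(v)+O(\lambda^2e^{C\alpha})$.

Write $z=e^{2i\theta}$ and $Q_s=\mathbf q_s\cdot(z^{-1},1,z)$, where $|\mathbf q_s|\le\Lambda=e^{C\alpha}$. Complex initial data correspond to the cone $x_1^2=x_0x_2$ in $\mathbb C^3$. So (S8) states that $\max_s|\mathbf q_s\cdot\mathbf x|\ge g|\mathbf x|$ on this cone, with $g=e^{-C\alpha}$.

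Let $\nu$ be a probability measure on directions, with moments $\nu_j=\int z^jd\nu$. Let $h$ be the maximum of $|\int z^jQ_s\,d\nu|$ over $s$ and $j=1,2$. Define
$$\mathbf x=(1,\nu_1,\nu_2),\qquad\mathbf x'=(0,\ \nu_2-\nu_1^2,\ \nu_3-\nu_1\nu_2),\qquad t=|\mathbf x'|.$$
Then $|\mathbf q_s\cdot\mathbf x|\le h$ and $|\mathbf q_s\cdot\mathbf x'|\le2h$.

The point $(1,\nu_1,\nu_1^2)$ lies on the cone and within $t$ of $\mathbf x$. Hence $g\le h+\Lambda t$. If $t>0$, the plane spanned by $\mathbf x$ and $\mathbf x'$ meets the cone in a unit vector $c_1\mathbf x+c_2\mathbf x'/t$, with $|c_1|\le1$ and $|c_2|\le3$. Hence $g\le h+6h/t$. Together these inequalities give
$$h\ge\min\big(g/2,\ g^2/24\Lambda\big)\ge e^{-C\alpha}.$$
Testing against $z$ and $z^2$, we find for large $C_0$ that some $G_0^{-1}G_s$ moves $\nu$ by at least $|\lambda|e^{-C\alpha}$ in total variation.

*Step 3: the operator bound.* Given a unit vector $F$, let $\nu$ be the distribution of the direction of $v$ under $|F(v)|^2dv$. By the Cauchy–Schwarz inequality, the total variation in Step 2 is at most $2\|\Pi(G_s)F-\Pi(G_0)F\|$. For independent uniform labels $s,s'$,
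$$\|\mathbb E\,\Pi(G_s)F\|^2=1-\tfrac12\,\mathbb E\,\|\Pi(G_s)F-\Pi(G_{s'})F\|^2 .$$
Keeping only the pair of labels found in Step 2 proves the lemma. ∎

### C. Independent blocks

Let $\delta_1=\min(\delta_0/8W,1/16)$. Place $cL/\alpha$ blocks along the chain so that their $K\alpha$-neighborhoods are disjoint. If $|\eta_j|\le\delta_1/2$ on such a neighborhood and $K$ is large, then $|Y|\le\delta_1$ on the block. These events are independent and have probability at least $e^{-C\alpha}$. Hence, except with probability $e^{C\alpha}/L$,
$$\text{at least }Le^{-C_1\alpha}\text{ blocks have }|Y|\le\delta_1. \tag{S9}$$

Give each block $b$ an independent uniform label $s_b\in\{0,\dots,R\}$. Let $f^{b,s}$ be the translate of $f$ that produces $\phi^{(s)}$ in block $b$, with $f^{b,0}=0$. Put $\varepsilon=e^{-C_2\alpha}$, where $C_2$ is large, and generate the disorder as
$$\eta=\eta'+\varepsilon\sum_bf^{b,s_b}\pmod 2 .$$
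Here $\eta'$ is uniform on $[-1,1)^L$ and independent of the labels. Translations preserve the uniform measure on the torus, so $\eta$ has exactly the required law.

We now reveal $\eta'$ and enough labels to remove the effect of the reduction modulo 2. Given the set $\mathcal R$ of revealed blocks, let $\eta^{\mathcal R}$ be the expression above with the sum restricted to $\mathcal R$. Define
$$\tau_n=\varepsilon\sum_{b\notin\mathcal R}\max_s|f_n^{b,s}| .$$
Call a site $n$ *unsafe* if $1-|\eta_n^{\mathcal R}|\le\tau_n$. While an unsafe site exists, take the first one and reveal the nearest unrevealed block. Each choice depends only on data already revealed, so the remaining labels stay independent and uniform.

Suppose that site $n$ causes a block at distance $r$ to be revealed. By (S7), the final value $\eta_n$ then satisfies
$$1-|\eta_n|\le2\tau_n\le\varepsilon'(1+r)^{-3},\qquad\varepsilon'=\varepsilon e^{C\alpha}.$$
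Therefore $|\mathcal R|\le\sum_nZ_n$, where
$$Z_n=2\Big(\frac{\varepsilon'}{1-|\eta_n|}\Big)^{1/3}\mathbf 1\{1-|\eta_n|\le\varepsilon'\}.$$
The $Z_n$ are independent, with mean $3\varepsilon'$ and second moment $12\varepsilon'$. So $|\mathcal R|\le6\varepsilon'L$ except with probability $e^{C\alpha}/L$. We choose $C_2$ so that $6\varepsilon'\le e^{-C_1\alpha}/2$, $\varepsilon\le\delta_1$ and $4W\varepsilon\le e^{-C_0\alpha}$.

When the procedure stops, the remaining labels cause no further reduction modulo 2. With $Y^{\mathcal R}=p*\eta^{\mathcal R}$, each unrevealed block has $Y=Y^{\mathcal R}+\varepsilon\phi^{(s_b)}$, and $Y=Y^{\mathcal R}$ elsewhere.

Call an unrevealed block *quiet* if $|Y^{\mathcal R}|\le2\delta_1$ on it, and reveal all the other labels. Every unrevealed block counted in (S9) is quiet. On quiet blocks, $|Y|\le3\delta_1<1/4$ for every value of the label. By (S9) and Lemma 1(a), the following hold except with probability $e^{C\alpha}/L$:

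- There are at least $Le^{-C_1\alpha}/2$ quiet blocks.
- The maximum of $|Y|$ outside the quiet blocks is at least $1/4$.

Both conditions depend only on the revealed data. When they hold, so does $Y_*$.

Conditionally on these data, $M_L$ is a product of fixed matrices and independent block matrices. Lemma 3 applies to each quiet block, with $|\lambda|=\varepsilon W/Y_*\in[\varepsilon W,4\varepsilon W]$.

For the unit vector $F(v)=\pi^{-1/2}e^{-|v|^2/2}$, a Gaussian integral gives
$$\langle F,\Pi(M)F\rangle=\frac2{\|M\|+\|M\|^{-1}}\ge\|M\|^{-1}.$$
Multiplying the bounds of Lemma 3, we obtain
$$\mathbb E\big[\|M_L\|^{-1}\,\big|\,\text{revealed data}\big]\le\exp(-2Le^{-C\alpha}).$$
By Markov's inequality, $\ln\|M_L\|\ge Le^{-C\alpha}$ except with probability $\exp(-Le^{-C\alpha})\le e^{C\alpha}/L$. This completes the proof of Theorem 1. ∎

## IV. Exponents below the mobility edge

Fix $\delta>0$ with $10\delta<|E|$ and $|E|+5\delta<\min(W,2)$. We work on the events of Lemma 1(b,c). In this regime $e^{-c\alpha}$ is smaller than every power of $1/L$.

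### A. Upper bounds

Let $B=\{n:|w_n|>|E|-2\delta\}$. Lemma 1(c) gives $|B|\le L^{1-(|E|-2\delta)^2/W^2+\varepsilon}$. With (S5), this proves the upper bound on $L/\xi$.

Partition the ring into the single sites of $B$ and the arcs between them. There are at most $2|B|+1$ pieces $J$. For every eigenstate within $\delta$ of $E$, inequality (S6) holds on each piece. Summing over these states and using completeness,
$$\sum_\psi\sum_n\psi_n^4\le\sum_\psi\max_n\psi_n^2\le\sum_J\frac C{|J|}\sum_{n\in J}\sum_\psi\psi_n^2\le C(2|B|+1).$$

Since $Y_*\ge y_L/4$, the mean of $U_n^2$ over the ring tends to zero in probability. By the Hoffman–Wielandt inequality, the eigenvalue distribution tends to that of the clean ring. The window therefore contains at least $cL$ states w.h.p. Thus $\mathcal D_\delta\le C(1+|B|)/L$, as required.

### B. Barriers

Write $H=H_0+\Gamma w$, where $H_0$ is the hopping and $\Gamma=(-1)^n$. Let $H_J$ be the Dirichlet restriction to an arc $J$. For any real sequence $\varphi$, the anticommutator $\{H_0,\Gamma\varphi\}$ has only nearest-neighbor entries, of modulus $|\varphi_{n+1}-\varphi_n|$. By (S4),
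$$H_J^2\ge\min_Jw_n^2-C/\alpha .$$

Suppose $|w_b|\ge|E|+3\delta$ and $|E'-E|\le2\delta$. On any arc $J$ within distance $c\alpha$ of $b$, we have $|w|\ge|E|+5\delta/2$. So $E'$ is at distance at least $\delta/4$ from the spectrum of $H_J$. The Combes–Thomas estimate [16] then gives $|(H_J-E')^{-1}_{nn'}|\le Ce^{-c|n-n'|}$. Every solution at energy $E'$ therefore obeys
$$|\psi_b|\le Ce^{-c\alpha}\max_{|n-b|\le c\alpha+1}|\psi_n|. \tag{S10}$$
The same holds for Dirichlet eigenvectors of an arc, by intersecting $J$ with that arc.

### C. Absence of resonances

Call a proper arc a *cavity* if both adjacent sites have $|w|\ge|E|+4\delta$.

**Lemma 4.** There is a constant $K_1$ such that w.h.p.:

(i) No cavity has an eigenvalue within $L^{-K_1}$ of $E$.

(ii) Every eigenvalue of a cavity within $2\delta$ of $E$ differs by more than $L^{-K_1}$ from all eigenvalues of disjoint cavities.

*Proof.* Let $\psi$ be a normalized eigenvector of a cavity $J$, with eigenvalue $E'$ within $2\delta$ of $E$. Write $\langle\cdot\rangle$ for expectations in $\psi$. We show that $E'$ responds to the disorder at a polynomial rate, and then count level crossings.

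*Step 1: a sensitive site.* At the maximum of $|\psi|$ we have $\psi^2\ge1/L$, and $|w|<|E|+3\delta$ by (S10). If $|w|<|E|/4$ there, move right until $|w|$ first reaches $|E|/4$. This happens inside $J$, and Lemma 2 applies along the way. In either case we find a site $x_0$ with
$$\psi_{x_0}^2\ge c/L,\qquad|E|/5\le|w_{x_0}|<|E|+3\delta .$$
By (S4), $w$ has constant sign and $|E|/6\le|w|<|E|+4\delta$ on a neighborhood $\mathcal N=\{|n-x_0|_L\le c_0\alpha\}$. Thus $\mathcal N\subset J$, and $\mathcal N$ excludes the site $x_*$ where $|w|=W$.

*Step 2: a perturbation that moves $E'$.* Let $\varphi$ be the periodization of $\exp[-\kappa(n-x_0)^2\ln L/\alpha^2]$, with $\kappa=10/c_0^2$. Outside $\mathcal N$ it is $O(L^{-10})$. Because $\alpha/\ln L\to\infty$,
$$|\varphi_{n+1}-\varphi_n|\le o(1)\varphi_n+O(L^{-10}).$$
The expectation of $\{H_J,\Gamma\varphi\}$ gives the identity
$$2E'\langle\Gamma\varphi\rangle=2\langle w\varphi\rangle+\langle\{H_0,\Gamma\varphi\}\rangle .$$
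The last term is $o(\langle\varphi\rangle)+O(L^{-10})$, whereas $|\langle w\varphi\rangle|\ge c\langle\varphi\rangle-O(L^{-10})$. Hence $|\langle\Gamma\varphi\rangle|\ge c/L$.

Poisson summation gives $|\hat\varphi(q)|\le C\alpha\exp[-\alpha^2q^2/(4\kappa\ln L)]$ for $|q|\le\pi$. Restricting to $|q|\le7\sqrt\kappa\,\ln L/\alpha$ therefore changes $\varphi$ by $O(L^{-10})$. On this range, $\hat p(q)\ge e^{-\alpha|q|/\pi}\ge L^{-C}$. So there is a real $\tilde f$ with $\|\tilde f\|_1\le L^C$ and $p*\tilde f=\varphi+O(L^{-10})$.

The maximizer $x_*$ is almost surely unique, since distinct translates of $p$ are not equal up to sign. Differentiating Eq. (1) along $\tilde f$ gives
$$\dot w_n=\frac W{Y_*}\Big[(p*\tilde f)_n-\frac{Y_n}{Y_{x_*}}(p*\tilde f)_{x_*}\Big]=\frac W{Y_*}\big[\varphi_n+O(L^{-10})\big].$$
By the Hellmann–Feynman formula, $|\dot E'|\ge cW/(LY_*)$. An eigenvalue $E''$ of a disjoint cavity $J'$ has $|\dot E''|\le CWL^{-10}/Y_*$.

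Let $\Theta$ be $E'-E$ or $E'-E''$. Since $Y_*\le1$, some coordinate satisfies $|\partial\Theta/\partial\eta_n|\ge L^{-K_0}$, where $K_0$ is a constant.

*Step 3: counting.* Fix the arcs and eigenvalue indices that define $\Theta$, and fix all coordinates except $\eta_n$. Then $Y_*$ is a maximum of $2L$ affine functions of $\eta_n$, so it has at most $2L$ affine pieces.

On each piece, a solution of $\Theta=y$ is a zero of $\det(H_J-E-y)$ or of $\det(H_J\otimes1-1\otimes H_{J'}-y)$. After clearing denominators, these are polynomials in $\eta_n$ of degree at most $L^2$. They vanish identically for only finitely many $y$. So $\Theta$ takes almost every value at most $2L^3$ times, and the change-of-variables formula yields
$$\mathbb P\big(|\Theta|\le t,\ |\partial\Theta/\partial\eta_n|\ge L^{-K_0}\big)\le2tL^{K_0+3}.$$
There are at most $2L^7$ choices of arcs, indices and $n$. Taking $t=L^{-K_0-11}$ proves the lemma. ∎

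### D. Lower bounds

Let $u=(|E|+4\delta)/W$ and $\ell=\lceil L^{u^2+\varepsilon}\rceil$, with $\varepsilon$ small. By Lemma 1(c), we can choose sites $b_1,\dots,b_N$ around the ring with $|w_{b_i}|\ge|E|+4\delta$ and spacings between $\ell$ and $6\ell$. Then $N\ge L/6\ell$ and $\ell\gg\alpha$. Extend the sequence by $b_{i+N}=b_i+L$.

*Transport.* Let $\psi$ be a solution at energy $E$ on the periodically extended chain. Lemma 4(i) bounds $|\psi|$ on the cavity $(b_{i-1},b_{i+1})$ by $L^{K_1}(|\psi_{b_{i-1}}|+|\psi_{b_{i+1}}|)$. Combined with (S10), this gives
$$|\psi_{b_i}|\le\tfrac14\big(|\psi_{b_{i-1}}|+|\psi_{b_{i+1}}|\big).$$
Choose $\psi\neq0$ with $\psi_{b_0}=0$. Then $\psi_{b_1}\ne0$ by Lemma 4(i), and induction gives $|\psi_{b_{i+1}}|\ge3|\psi_{b_i}|$ for all $i\ge1$. The spectral radius of $M_L$ is therefore at least $3^N$, so
$$L/\xi=\ln\|M_L\|\ge cL^{1-u^2-\varepsilon}.$$

*Eigenstates.* Let $\psi$ be a normalized eigenstate of the ring with $|E'-E|\le\delta$. By (S10), $|\psi_{b_i}|\le Ce^{-c\alpha}$ for all $i$. On $J_i=(b_i,b_{i+1})$, the eigenvalue equation then gives
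$$\|\psi\|_{J_i}\,\mathrm{dist}\big(E',\mathrm{spec}\,H_{J_i}\big)\le Ce^{-c\alpha}.$$
By Lemma 4(ii), this distance exceeds $L^{-K_1}/2$ for all but at most one $i$. Thus $\psi$ has weight $1-o(1)$ in a single cavity of length at most $6\ell$. The Cauchy–Schwarz inequality gives
$$\sum_n\psi_n^4\ge cL^{-u^2-\varepsilon}.$$

As $\delta$ and $\varepsilon$ tend to zero, the exponents in Secs. IV A and IV D coincide. This proves Theorem 3. ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958); E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).

[3] S. Torquato, Phys. Rep. **745**, 1 (2018).

[4] J. Jeon, H. Ikeda, and S. Sakai, Phys. Rev. B **113**, L020201 (2026); arXiv:2509.23036.

[5] C. Vanoni, J. Karcher, M. C. Rechtsman, B. L. Altshuler, P. J. Steinhardt, and S. Torquato, arXiv:2509.13502.

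[6] S. Yuan, C. Vanoni, and S. Torquato, arXiv:2610.02501.

[7] M. A. Klatt, P. J. Steinhardt, and S. Torquato, arXiv:2507.22377.

[8] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[9] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963). For quantitative and nonstationary versions, see C. Shubin, R. Vakilian, and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998), and I. Goldsheid, *Exponential growth of products of non-stationary Markov-dependent matrices*, Int. Math. Res. Not. (2022).

[10] F. Wegner, Z. Phys. B **44**, 9 (1981); J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[11] S. Das Sarma, S. He, and X. C. Xie, Phys. Rev. Lett. **61**, 2144 (1988).

[12] K. Yu. Bliokh, V. D. Freilikher, and N. M. Makarov, arXiv:quant-ph/0405027.

[13] F. A. B. F. de Moura and M. L. Lyra, Phys. Rev. Lett. **81**, 3735 (1998); J. W. Kantelhardt *et al.*, Phys. Rev. Lett. **84**, 198 (2000); G. M. Petersen and N. Sandler, arXiv:1302.5330.

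[14] S. Kotani, in *Stochastic Analysis* (North-Holland, 1984); B. Simon, Commun. Math. Phys. **89**, 227 (1983).

[15] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Lemma 8.1.

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
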